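\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defprop}[thm]{Definition and Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\mm{{\mathfrak m}}
\newcommand\mt{\mathbin{\hat\times}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Sub{Sub}
\DeclareMathOperator\res{res}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator*\holim{holim}

\begin{document}

\title[Generalized cohomology rings of arrangement complements]
{The generalized cohomology rings of arrangement complements in
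projective spaces, Grassmannians and varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex subspace arrangement defines an arrangement in projective
space, in every Grassmannian, and in every smooth invariant projective
variety of tensors. We give a closed formula for the cohomology ring of
the complement in every complex oriented theory. The intersection poset
and the dimensions also determine the stable homotopy type of the
complement with its equivariant diagonals, hence products and power
operations in all theories. They do not determine the homotopy type,
even if the complement is simply connected.
\end{abstract}

\subjclass[2020]{52C35, 55N20; 55P42, 55S30, 14M15}
\keywords{subspace arrangement, projective arrangement, Grassmannian,
cohomology ring, Massey product}

\maketitle

\section{Introduction}

Fix a complex vector space $V$ of dimension $n+1$, put $G=GL(V)$, and
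let $\A$ be a finite set of proper subspaces of $V$. The intersections
of members of $\A$, including the empty intersection $V$, form a poset
$Q$ under inclusion. By the \emph{combinatorial data} of $\A$ we mean
$Q$ together with the dimensions of its elements.

These data determine the cohomology groups of the complement of $\A$
in $V$ and in the projective space $PV$, as shown by Goresky and
MacPherson \cite{GM}. Homotopy theoretic refinements are in
\cite{ZZ,WZZ}. For the complement in $V$, the rational cohomology ring
was found by De~Concini and Procesi \cite{DP} and Yuzvinsky \cite{Yu},
and the integral ring by Deligne, Goresky and MacPherson \cite{DGM} and
by de~Longueville and Schultz \cite{dLS}. Schultz \cite{Sch} then
computed the integral cohomology ring of the complement in $PV$. With
rational coefficients, Zakharov \cite{Za} has since given a model for
any arrangement with smooth intersections in a smooth compact variety.
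In the other direction, Rybnikov \cite{Ry} showed that the fundamental
group of a hyperplane complement is not combinatorial.

We extend Schultz's theorem to other cohomology theories and other
ambient spaces, and we show where combinatorial determination ends.

\begin{defn}
A \emph{space with supports} is a $G$-space $X$ with closed subsets
$X_u$, one for each subspace $u\subset V$, such that
\[
X_V=X,\qquad X_{u\cap v}=X_u\cap X_v,\qquad gX_u=X_{gu}.
\]
The \emph{complement} of $\A$ in $X$ is
$M=X\setminus\bigcup_{A\in\A}X_A$.

A \emph{tensor variety} is a smooth, irreducible, closed, $G$-invariant
subvariety $X\subset P(V^{\otimes d}\otimes W)$, where $d\ge1$ and $W$
is a finite dimensional vector space with trivial action. It has the
supports $X_u=X\cap P(u^{\otimes d}\otimes W)$.
\end{defn}

Examples of tensor varieties are $PV$ with $X_u=Pu$, the Grassmannian
$\Gr_r(V)$ with $X_u=\Gr_r(u)$, flag varieties, the spaces
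$P(\mathrm{Sym}^dV)$, and products of these.

\begin{nota}
We fix a flag $V=V_0\supset V_1\supset\dots\supset V_{n+1}=0$ with
$\codim V_j=j$, and put $V_j=0$ for larger $j$. Writing $\Delta$ for
the order complex, we set
\[
Q_j=\{u\in Q:\codim u\le j\},\qquad
K_j=\Delta Q_j/\Delta(Q_j\setminus\{V\}).
\]
In particular $K_0=S^0$. Intersection of subspaces is an order
preserving map $\mu\colon Q_i\times Q_j\to Q_{i+j}$ and induces
$\mu\colon K_i\wedge K_j\to K_{i+j}$. As in \cite{dLS,Sch} we write
$c\mt c'=\mu_*(c\times c')$ for homology classes $c$, $c'$.
\end{nota}

Let $X$ be a tensor variety and $E$ a complex oriented theory, such as
integral cohomology, $K$-theory or complex cobordism. Assume for the
moment that $E^*(X)$ is projective over the coefficient ring $E^*$, as
it is in the examples above. Let $I_j\subset E^*(X)$ be the image of
the Gysin map of $X_{V_j}$. We will see that $I_j=D_j\oplus I_{j+1}$
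for suitable $D_j$. Our main result (Theorem~\ref{thm:main}) provides
maps $h_j\colon I_j\otimes_{E^*}\tilde E_*(K_j)\to E^*(M)$ which give
an isomorphism
\begin{equation}\label{eq:sum}
\bigoplus_{j=0}^n D_j\otimes_{E^*}\tilde E_*(K_j)\xrightarrow{\ \cong\ }E^*(M)
\end{equation}
and satisfy
\begin{align}
h_j(\alpha\otimes c)&=h_{j+1}(\alpha\otimes c)
  \qquad\text{if }\alpha\in I_{j+1},\label{eq:rel}\\
h_i(\alpha\otimes c)\,h_j(\beta\otimes c')
  &=(-1)^{|c||\beta|}\,h_{i+j}\bigl(\alpha\beta\otimes(c\mt c')\bigr).
  \label{eq:prod}
\end{align}
Here homological degrees count negatively, $h_j=0$ for $j>n$, and the
maps induced by $K_j\subset K_{j+1}$ are suppressed. For $X=PV$ and
integral cohomology this is the ring described in \cite{Sch}. For
Grassmannians it expresses the integral ring by $\mt$ and the
Littlewood--Richardson rule. The maps $h_j$ are induced by stable maps,
so they also compute cohomology operations (Section~\ref{sec:special}).

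If one only asks whether the ring is combinatorial, no hypothesis on
$E$ or $X$ is needed. Theorem~\ref{thm:compare} says that, in any space
with supports, the combinatorial data determine the stable homotopy
type of $M$ together with the $\Sigma_m$-equivariant diagonals
$M\to M^m$ for all $m$.

One might then expect the data to determine the cochain algebra, or the
homotopy type, at least when there is no fundamental group. This is
false. In Section~\ref{sec:example} we give two arrangements of twelve
subspaces of $\C P^5$ with the same data whose complements are simply
connected and are distinguished by triple Massey products.

The positive results rest on one connectivity estimate in the group $G$
(Lemma~\ref{lem:conn}). The idea of comparing an arrangement with a flag
by a family of linear maps parametrized by $\Delta Q$ comes from
\cite{ZZ,Sch}. That the complex numbers leave just enough room for the
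product formula was observed in \cite[Section~5]{Sch}. Here the families
move the whole ambient space and are unique up to homotopy, so no
intersection product has to be computed.

\section{Diagrams of pairs and the stable homotopy type of the complement}
\label{sec:diagrams}

Until Section~\ref{sec:flag}, $X$ is any space with supports. For a pair
of spaces $Y=(Z,U)$, let $|Y|$ be the cofibre of
$\Sigma^\infty U_+\to\Sigma^\infty Z_+$. All constructions with spectra
are understood in the derived sense, and $F(-,-)$ is the function
spectrum. Equivariant statements about spectra refer to the homotopy
category of spectra with an action of the symmetric group $\Sigma_m$,
in which the underlying equivalences are inverted.

\begin{defn}
Let $P$ be a finite poset with greatest element $1$. A \emph{diagram}
$Y$ on $P$ is a contravariant functor from $P$ to pairs of spaces. We
put
\[
L(Y)=\operatorname{fibre}\Bigl(|Y(1)|\to\holim_{p<1}|Y(p)|\Bigr),
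\]
and use the same notation for diagrams of spectra.
\end{defn}

By the usual formula for homotopy limits, $L(Y)$ is the spectrum of
compatible families of maps $\Delta[p,1]/\Delta[p,1)\to|Y(p)|$. It has
the following formal properties.
\begin{enumerate}
\item[(L1)] $L$ preserves objectwise equivalences, natural homotopies
and fibre sequences.
\item[(L2)] An order preserving map $f$ with $f^{-1}(1)=\{1\}$ induces a
natural map $f^*\colon L(Y)\to L(Y\circ f)$.
\item[(L3)] Let $Y_i$ be diagrams on $P_i$ whose values are homotopy
equivalent to pairs $(Z,U)$ with $U$ open. Let
$Y_1\boxtimes\dots\boxtimes Y_m$ be the diagram of product pairs on
$\prod P_i$. Then
$L(Y_1)\wedge\dots\wedge L(Y_m)\simeq L(Y_1\boxtimes\dots\boxtimes Y_m)$,
naturally and compatibly with permutations and with (L2).
\item[(L4)] If a diagram has the constant value $T$ on a non-empty upward
closed subset $P_0$ and is trivial elsewhere, then its image under $L$
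is $F(\Delta P_0/\Delta(P_0\setminus\{1\}),T)$.
\end{enumerate}
For (L3), note that $|{-}|$ takes products of such pairs to smash
products by excision, that the spaces $\Delta[p,1]/\Delta[p,1)$ of a
product poset are the smash products of those of the factors, and that
smash products commute with finite homotopy limits.

\begin{nota}
Let $\Sub V$ be the poset of all subspaces of $V$. For an order
preserving map $\eta\colon P\to\Sub V$ we put
$Y_\eta(p)=(X,X\setminus X_{\eta(p)})$. We write $Y_Q$ if $\eta$ is the
inclusion of $Q$. Given $\eta_i\colon P_i\to\Sub V$, put
$\eta(p_1,\dots,p_m)=\bigcap\eta_i(p_i)$. Then the diagonal of $X$ is a
map of diagrams
\[
\delta\colon Y_\eta\to Y_{\eta_1}\boxtimes\dots\boxtimes Y_{\eta_m}.
\]
The intersection map $Q^m\to Q$ is again called $\mu$.
\end{nota}

The following is a form of the Mayer--Vietoris principle.

\begin{prop}\label{prop:mv}
There is an equivalence $\Sigma^\infty M_+\simeq L(Y_Q)$. Under it, the
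inclusion $M\to X$ corresponds to $L(Y_Q)\to|Y_Q(V)|$, and the diagonal
$\diag\colon M\to M^m$ corresponds equivariantly to
\[
L(Y_Q)\xrightarrow{\mu^*}L(Y_Q\circ\mu)\xrightarrow{\delta_*}
L(Y_Q^{\boxtimes m})\simeq L(Y_Q)^{\wedge m}.
\]
\end{prop}

\begin{proof}
Let $Y_M$ be the diagram on $Q$ with value $(M,\emptyset)$ at $V$ and
$(M,M)$ elsewhere. Then $L(Y_M)=\Sigma^\infty M_+$, and for $Y_M$ the
displayed composition is the diagonal. The inclusion $Y_M\to Y_Q$
commutes with $\mu^*$ and $\delta$. It remains to see that it induces
an equivalence.

Order the subsets $I\subset\A$ by reverse inclusion and map them to $Q$
by $I\mapsto\bigcap I$. For $u<V$, the non-empty $I$ with
$\bigcap I\supset u$ form a poset with a least element. By the
cofinality theorem \cite[XI.9.2]{BK}, $L(Y_Q)$ is therefore the total
fibre of the cube $I\mapsto|(X,U_I)|$, where $U_I$ is the union of the
open sets $U_A=X\setminus X_A$ for $A\in I$. By excision, the fibre of
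$|(X,U_I)|\to|(X,U_I\cup U_A)|$ is $|(U_A,U_I\cap U_A)|$. So we may omit
$A$ and replace $X$ by $U_A$ without changing the total fibre. After
doing this for all $A$ we are left with $\Sigma^\infty M_+$. The same
steps apply to $Y_M$ and commute with the inclusion.
\end{proof}

\section{Moving subspaces in families}
\label{sec:transport}

For subspaces $u,v_1,\dots,v_m$ of $V$ we put
\[
S(u;v_1,\dots,v_m)=\Bigl\{(g_1,\dots,g_m)\in G^m:
\bigcap_i g_i^{-1}v_i\subset u\Bigr\}.
\]
For $g$ in this set, $x\mapsto(g_1x,\dots,g_mx)$ is a map of pairs
\begin{equation}\label{eq:pairs}
(X,X\setminus X_u)\to\prod_i(X,X\setminus X_{v_i}).
\end{equation}
Indeed, if $g_ix\in X_{v_i}$ for all $i$, then
$x\in X_{\bigcap g_i^{-1}v_i}\subset X_u$.

\begin{lem}\label{lem:conn}
If $e=\sum_i\codim v_i-\codim u\ge0$, then the pair
$(G^m,S(u;v_1,\dots,v_m))$ is $(2e+1)$-connected.
\end{lem}

\begin{proof}
Write $S$ for the set in question and choose a decomposition
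$V=u\oplus w$. For $g\in G^m$ let $f_g\colon V\to\bigoplus V/v_i$ have
the components $g_i$, so that $S=\{g:\ker f_g\subset u\}$. Let
$S'\supset S$ be the set of all $g$ for which $f_g|_w$ is injective.

For a fixed line in $w$, the set of $g$ for which $f_g$ vanishes on it
is empty or has codimension $\sum\codim v_i$. As $\dim Pw=\codim u-1$,
the complement of $S'$ is a closed algebraic subset of complex
codimension at least $e+1$. By general position, $(G^m,S')$ is
$(2e+1)$-connected.

We show that $S\to S'$ is a homotopy equivalence. Using Hermitian
metrics, choose left inverses $l_g$ of $f_g|_w$ depending continuously
on $g\in S'$. Let $b_g\colon V\to w$ be $-l_gf_g$ on $u$ and zero on
$w$. Then $b_g^2=0$, so that $1+sb_g\in G$ for $s\in[0,1]$. Put
$g^s=(g_i(1+sb_g))_i$. The map $f_{g^s}=f_g(1+sb_g)$ agrees with $f_g$
on $w$, hence $g^s\in S'$.

If $f_g(y+y')=0$ with $y\in u$ and $y'\in w$, then $y'=b_gy$. Thus
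$\ker f_g\subset(1+b_g)u$, which means $g^1\in S$. If $g\in S$, then
$b_g$ vanishes on $\ker f_g$, so $\ker f_{g^s}=\ker f_g$ and $g^s\in S$
for all $s$. Hence $g\mapsto g^1$ is a homotopy inverse of the
inclusion.
\end{proof}

For $z\in\Delta P$ let $\min z$ and $\max z$ be the least and the
greatest vertex of the open simplex containing $z$.

\begin{defn}
Let $\eta,\xi_1,\dots,\xi_m\colon P\to\Sub V$ be order preserving and
$\xi=(\xi_1,\dots,\xi_m)$. A \emph{transport} from $\eta$ to $\xi$ is a
continuous map $a\colon\Delta P\to G^m$ with
\[
a(z)\in S\bigl(\eta(\max z);\xi(\min z)\bigr)\qquad\text{for all }z.
\]
Homotopies of transports are homotopies through transports.
\end{defn}

\begin{prop}\label{prop:unique}
\textup{(i)} Suppose there is a strictly decreasing function
$w\colon P\to\Z$ with
$\codim\eta(p)\le w(p)\le\sum_i\codim\xi_i(p)$ for all $p$. Then there
is a transport from $\eta$ to $\xi$, and any two are homotopic.

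\textup{(ii)} Let $P=Q^m$, $\eta=\mu$ and
$\xi_i(u_1,\dots,u_m)=\xi_0(u_i)$, where $\xi_0\colon Q\to\Sub V$
preserves order and dimensions. Then any two $\Sigma_m$-equivariant
transports from $\eta$ to $\xi$ are equivariantly homotopic.
\end{prop}

\begin{proof}
(i) For a simplex $\sigma=\langle p_0<\dots<p_r\rangle$ put
$S_\sigma=S(\eta(p_r);\xi(p_0))$. If $\tau$ is a face of $\sigma$, then
$S_\tau\subset S_\sigma$. So a transport is the same as a map which
sends each closed simplex $\sigma$ into $S_\sigma$. Since
$w(p_0)-w(p_r)\ge r$, Lemma~\ref{lem:conn} shows that $(G^m,S_\sigma)$
is $(2r+1)$-connected.

Start with any map $\Delta P\to G^m$. By induction on $r$, deform it on
each $r$-simplex $\sigma$, relative to the boundary, into $S_\sigma$,
and extend the deformation over the higher skeleta. This gives a
transport.

Any two transports are homotopic as maps, because $\Delta P$ is a cone
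and $G$ is connected. Deform such a homotopy in the same way on the
cells $\sigma\times[0,1]$, keeping its ends fixed. This is possible
because $r+1\le2r+1$.

(ii) The complex $\Delta P$ contracts equivariantly to its greatest
vertex, and $(G^m)^{\Sigma_m}=G$ is connected. Hence the transports are
equivariantly homotopic as maps. We deform the homotopy on one cell in
each orbit and extend equivariantly. The stabilizer $H$ of an
$r$-simplex $\sigma$ fixes it pointwise, so we need that
$((G^m)^H,S_\sigma^H)$ is $(r+1)$-connected. If $H$ has $k$ orbits on
$\{1,\dots,m\}$, then $\sigma$ is an $r$-simplex $\bar\sigma$ of
$(Q^m)^H=Q^k$, and the pair is $(G^k,S_{\bar\sigma})$. The estimate in
(i) applies to it, with $w(u_1,\dots,u_k)=\sum\codim u_i$.
\end{proof}

\begin{rem}
Over $\R$ the count in Lemma~\ref{lem:conn} only gives an $e$-connected
pair, one less than the uniqueness proof needs. This agrees with the
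failure of the product formula for real projective arrangements
\cite[Section~5]{Sch}.
\end{rem}

\begin{defprop}\label{prop:induced}
Put $Y_\xi(p)=\prod_iY_{\xi_i}(p)$. A transport $a$ from $\eta$ to $\xi$
induces a map $[a]\colon L(Y_\eta)\to L(Y_\xi)$ in the homotopy
category, which depends only on the homotopy class of $a$. It has the
following properties.
\begin{enumerate}
\item If $m=1$ and $\dim\eta(p)=\dim\xi(p)$ for all $p$, then $[a]$ is
an equivalence.
\item $[a\circ f]\circ f^*=f^*\circ[a]$ for $f$ as in \textup{(L2)}.
\item If $m=1$ and $g\in G^k$ lies in $S(\xi(p);\xi'(p))$ for all $p$,
then $(g_1a,\dots,g_ka)$ is a transport from $\eta$ to $\xi'$. It
induces $[a]$ followed by the map given by \eqref{eq:pairs}.
\item If $a_i\colon\Delta P_i\to G$ are transports from $\eta_i$ to
$\xi_i$, then $a_1\times\dots\times a_m$ is a transport on $\prod P_i$
from $\bigcap\eta_i$ to $(\xi_i\circ\mathrm{pr}_i)_i$, and
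\[
[a_1\times\dots\times a_m]=([a_1]\wedge\dots\wedge[a_m])\circ\delta_*.
\]
\end{enumerate}
For equivariant data all of this holds equivariantly.
\end{defprop}

\begin{proof}
Define a diagram by
\[
\tilde Y_\eta(p)=\bigl(X\times\Delta[p,1],\
\{(x,z):x\notin X_{\eta(\max z)}\}\bigr).
\]
The projection $\varepsilon\colon\tilde Y_\eta\to Y_\eta$ is an
objectwise homotopy equivalence of pairs, because the linear contraction
of $\Delta[p,1]$ to $p$ preserves the subspace. By \eqref{eq:pairs},
$(x,z)\mapsto a(z)(x,\dots,x)$ is a map of diagrams
$a_\#\colon\tilde Y_\eta\to Y_\xi$. We put
$[a]=L(a_\#)\circ L(\varepsilon)^{-1}$. A homotopy of transports gives a
natural homotopy of the maps $a_\#$.

In (1) we have $a(p)\eta(p)=\xi(p)$, so $a_\#$ restricts to a
homeomorphism of pairs on $X\times\{p\}$. For (2) use the map
$\tilde Y_{\eta\circ f}\to\tilde Y_\eta\circ f$, $(x,z)\mapsto(x,f(z))$,
which commutes with $\varepsilon$ and $a_\#$. Property (3) holds already
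for the maps $a_\#$.

In (4), a point $z$ of $\Delta\prod P_i$ with projections $z_i$ has
$\max z=(\max z_i)_i$ and $\min z=(\min z_i)_i$. Hence the product is a
transport, and $(x,z)\mapsto((x,z_i))_i$ is a map
$\tilde Y_{\bigcap\eta_i}\to\tilde Y_{\eta_1}\boxtimes\dots\boxtimes
\tilde Y_{\eta_m}$. This map covers $\delta$, and its composition with
$\prod(a_i)_\#$ is $(\prod a_i)_\#$. Now apply (L3). All maps used are
compatible with permutations.
\end{proof}

\section{Two arrangements with the same combinatorial data}

\begin{thm}\label{thm:compare}
Let $\A$ and $\A'$ be arrangements in $V$ with isomorphic combinatorial
data, and let $M$ and $M'$ be their complements in a space with supports
$X$. There is an equivalence
$e\colon\Sigma^\infty M_+\to\Sigma^\infty M'_+$ which commutes up to
homotopy with the maps to $\Sigma^\infty X_+$ and satisfies, for every
$m\ge1$,
\[
e^{\wedge m}\circ\diag\simeq\diag\circ e
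\qquad\text{$\Sigma_m$-equivariantly.}
\]
\end{thm}

\begin{proof}
Let $\xi_0\colon Q\to Q'$ be the given isomorphism. It preserves
intersections, as these are the meets of the two posets. By
Proposition~\ref{prop:unique}(i) with $w=\codim$, there is a transport
$a$ from the inclusion of $Q$ to $\xi_0$. By
Propositions~\ref{prop:mv} and~\ref{prop:induced}(1), $e=[a]$ is an
equivalence. It covers the self-map $a(V)$ of $X$, which is homotopic to
the identity since $G$ is connected.

By Proposition~\ref{prop:induced}(4), and by (2) and (3) with
$g=(1,\dots,1)$,
\[
e^{\wedge m}\circ\diag=[a\times\dots\times a]\circ\mu^*,\qquad
\diag\circ e=[(a\circ\mu,\dots,a\circ\mu)]\circ\mu^*.
\]
The two transports on $Q^m$ are equivariant, so they are equivariantly
homotopic by Proposition~\ref{prop:unique}(ii).
\end{proof}

\begin{cor}\label{cor:compare}
For every ring spectrum $E$, the map $e^*\colon E^*(M')\to E^*(M)$ is an
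isomorphism of rings under $E^*(X)$. These isomorphisms commute with all
stable operations. If $E$ is an $H_\infty$ ring spectrum, they also
commute with the power operations $E^0(M)\to E^0(M\times B\Sigma_m)$.
\end{cor}

\begin{proof}
Products are induced by the diagonal for $m=2$. The $m$th power
operation sends $y\colon\Sigma^\infty M_+\to E$ to the map induced by
$y^{\wedge m}\circ\diag$ on homotopy orbits, followed by the structure
map $(E^{\wedge m})_{h\Sigma_m}\to E$.
\end{proof}

This applies, for instance, to real $K$-theory and stable cohomotopy.

\section{Comparing the arrangement with a flag}
\label{sec:flag}

Put $T_j=|(X,X\setminus X_{V_j})|$. Inclusions give maps
$T_j\to T_{j+1}$. Define $\kappa\colon Q\to\Sub V$ by
$\kappa(u)=V_{\codim u}$, and choose a transport $a$ from the inclusion
of $Q$ to $\kappa$. Its restriction $a_j$ to $\Delta Q_j$ is also a
transport to the constant map with value $V_j$.

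\begin{defn}
Using (L4), we define $\varphi_j$ as the composition
\[
\varphi_j\colon\Sigma^\infty M_+\simeq L(Y_Q)\to L(Y_Q|_{Q_j})
\xrightarrow{[a_j]}F(K_j,T_j).
\]
By Proposition~\ref{prop:unique}(i) it does not depend on $a$.
\end{defn}

\begin{prop}\label{prop:fibre}
There is a fibre sequence
\[
\Sigma^\infty M_+\xrightarrow{(\varphi_j)}\prod_{j=0}^{n+1}F(K_j,T_j)
\longrightarrow\prod_{j=0}^{n}F(K_j,T_{j+1}),
\]
in which the second map is the difference of the maps induced by
$T_j\to T_{j+1}$ and by $K_j\subset K_{j+1}$.
\end{prop}

\begin{proof}
The map $[a]\colon L(Y_Q)\to L(Y_\kappa)$ is an equivalence. For $u\in Q$
of codimension $i$, the spectrum $|Y_\kappa(u)|=T_i$ is the homotopy
equalizer of the two maps
\[
\prod_{j=i}^{n+1}T_j\rightrightarrows\prod_{j=i}^{n}T_{j+1}
\]
given by $T_j\to T_{j+1}$ and by projection. This is natural in $u$,
where the products form diagrams by means of projections. The factors
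with index $j$ form diagrams which are constant on $Q_j$ and trivial
elsewhere. Apply (L1) and (L4).
\end{proof}

For $i,j\le n+1$ choose $(g,g')\in S(V_{i+j};V_i,V_j)$. By
\eqref{eq:pairs} it gives a map
$\delta_{ij}\colon T_{i+j}\to T_i\wedge T_j$, whose homotopy class is
independent of the choice by Lemma~\ref{lem:conn}. Together with
$\mu\colon K_i\wedge K_j\to K_{i+j}$ it induces
\[
\psi_{ij}\colon F(K_{i+j},T_{i+j})\to F(K_i\wedge K_j,T_i\wedge T_j)
\simeq F(K_i,T_i)\wedge F(K_j,T_j).
\]
This map depends only on $X$ and the combinatorial data.

\begin{prop}\label{prop:mult}
$(\varphi_i\wedge\varphi_j)\circ\diag\simeq\psi_{ij}\circ\varphi_{i+j}$.
\end{prop}

\begin{proof}
Regard $\mu$ as a map $Q_i\times Q_j\to Q$. By
Propositions~\ref{prop:mv} and~\ref{prop:induced}, the two sides are
\[
[a_i\times a_j]\circ\mu^*\qquad\text{and}\qquad
[(g\cdot(a\circ\mu),\,g'\cdot(a\circ\mu))]\circ\mu^*.
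\]
Both transports go from $\mu$ to the constant pair $(V_i,V_j)$. They
are homotopic by Proposition~\ref{prop:unique}(i) with
$w(u,v)=\codim u+\codim v$.
\end{proof}

From now on $X$ is a tensor variety and $E$ is a homotopy commutative,
complex oriented ring spectrum. Thus there are Thom isomorphisms for
complex bundles, and functorial Gysin maps $f_!$ for holomorphic maps of
compact complex manifolds and for their products with a finite complex.
The next lemma is of a kind familiar from the decompositions of
Bia\l ynicki-Birula \cite{BB}.

\begin{lem}\label{lem:split}
For every finite spectrum $K$ the maps
\[
E^*(K\wedge T_j)\to E^*(K\wedge X_+)\quad\text{and}\quad
E^*(K\wedge T_{j+1})\to E^*(K\wedge T_j)
\]
are split monomorphisms of $E^*$-modules.
\end{lem}

\begin{proof}
The second statement follows from the first for $j+1$. For the first,
we may suspend $K$ and assume that it is a finite complex. Put $u=V_j$
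and assume $X_u\ne\emptyset$, as otherwise $T_j$ is trivial.

Let $s\in\C^*$ act as the identity on $u$ and as the scalar $s$ on a
complementary subspace. Then $P(u^{\otimes d}\otimes W)$ is a component
of the fixed set of the ambient projective space. So $X_u$ is a union of
components of the fixed set of $X$, and is smooth. Linear projection to
$u^{\otimes d}\otimes W$ is defined on a Zariski open set $O\subset X$
containing $X_u$. There it equals $x\mapsto\lim_{s\to0}sx$, so it is a
retraction $O\to X_u$.

Resolve the singularities of the closure of its graph \cite{Hi}. We
obtain a smooth projective variety $Z$ with morphisms $\pi\colon Z\to X$
and $\rho\colon Z\to X_u$, where $\pi$ is an isomorphism over $O$ and
$\rho$ extends the retraction. The inclusion $i\colon X_u\to X$ lifts to
$i'\colon X_u\to Z$ with $\rho i'=\mathrm{id}$. The Thom isomorphism
identifies the map in question with $i_!$. As $\pi$ is an isomorphism
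over a neighbourhood of $X_u$, we have $\pi^*i_!=i'_!$. Therefore
$\rho_!\pi^*i_!=\mathrm{id}$.
\end{proof}

\section{The main theorem}

We put
\[
B_j=E^*(F(K_j,T_j)),\qquad B_j'=E^*(F(K_j,T_{j+1})),\qquad
h_j=\varphi_j^*\colon B_j\to E^*(M).
\]
Since $X_{V_{n+1}}=\emptyset$, we have $B_j=0$ for $j>n$. Let
$s_j\colon B_j'\to B_j$ and $t_j\colon B_j'\to B_{j+1}$ be induced by
$T_j\to T_{j+1}$ and $K_j\subset K_{j+1}$. For $b\in B_i$ and
$b'\in B_j$ let $b\cdot b'=\psi_{ij}^*(b\times b')\in B_{i+j}$.

\begin{thm}\label{thm:main}
Let $X$ be a tensor variety and $E$ a complex oriented theory. The
sequence
\[
0\to\bigoplus_{j=0}^{n}B_j'\xrightarrow{\ s-t\ }\bigoplus_{j=0}^{n}B_j
\xrightarrow{\ \sum h_j\ }E^*(M)\to0
\]
is split exact, and $h_i(b)\,h_j(b')=h_{i+j}(b\cdot b')$.

If $E^*(X)$ is projective over $E^*$, then
$B_j=I_j\otimes_{E^*}\tilde E_*(K_j)$, we have $I_iI_j\subset I_{i+j}$,
and $I_{j+1}$ is a direct summand of $I_j$. For any choice of
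complements $D_j$, the ring $E^*(M)$ is given by \eqref{eq:sum},
\eqref{eq:rel} and \eqref{eq:prod}.
\end{thm}

\begin{proof}
Each $s_j$ is split injective by Lemma~\ref{lem:split}. The map $s-t$ is
triangular with the $s_j$ on the diagonal. Hence it is injective, and
complements of the images of the $s_j$ add up to a complement of its
image. The long exact sequence of Proposition~\ref{prop:fibre} therefore
reduces to the split exact sequence stated. The product formula is
Proposition~\ref{prop:mult}.

By Lemma~\ref{lem:split}, $E^*(T_j)$ maps isomorphically to $I_j$, which
is a direct summand of $E^*(X)$, and $I_{j+1}$ is a direct summand of
$I_j$. The map $x\mapsto(gx,g'x)$ is homotopic to the diagonal of $X$.
So $\delta_{ij}^*\colon I_i\otimes I_j\to I_{i+j}$ is the product of
$E^*(X)$.

We have $F(K_j,T_k)\simeq T_k\wedge DK_j$, where $D$ denotes the
Spanier--Whitehead dual, and $E^{-*}(DK_j)=\tilde E_*(K_j)$. If $E^*(X)$
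is projective, so are the $I_k$, and the K\"unneth theorem gives
$B_j=I_j\otimes\tilde E_*(K_j)$ and
$B_j'=I_{j+1}\otimes\tilde E_*(K_j)$. The first part of the proof now
reads as \eqref{eq:sum}--\eqref{eq:prod}.
\end{proof}

\section{Projective spaces and Grassmannians}
\label{sec:special}

For $X=PV$ we have $E^*(X)=E^*[x]/(x^{n+1})$ and $I_j=(x^j)$, where $x$
is the class of a hyperplane. We take $D_j=E^*x^j$ and abbreviate
$h_j(x^j\otimes c)$ to $h_j(c)$.

\begin{cor}
For the complement $M$ of $\A$ in $PV$ and every complex oriented theory
$E$,
\[
E^q(M)=\bigoplus_{j=0}^n h_j\bigl(\tilde E_{2j-q}(K_j)\bigr),\qquad
h_i(c)\,h_j(c')=h_{i+j}(c\mt c'),
\]
the maps $h_0,\dots,h_n$ are injective, and $x\,h_j(c)=h_{j+1}(c)$. If
$\theta$ is a multiplicative stable operation between complex oriented
theories and $\theta(x)=x\,t(x)$ for a power series $t$, then
\[
\theta(h_j(c))=t(x)^j\,h_j(\theta c).
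\]
\end{cor}

\begin{proof}
The class $x|_M$ is $h_0(x\otimes1)$, so the first assertions are
special cases of Theorem~\ref{thm:main}. For the last, $\theta$ commutes
with $\varphi_j^*$, and $\theta(x^j\otimes c)=\theta(x)^j\otimes\theta c$.
\end{proof}

For example, the total Steenrod square is given by
\[
Sq\,h_j(c)=\sum_k\binom jk h_{j+k}(Sq\,c),
\]
where $Sq$ acts on $\tilde H_*(K_j;\Z/2)=H^{-*}(DK_j;\Z/2)$.

Now let $X=\Gr_r(V)$ and take integral coefficients. The Schubert classes
$\sigma_\lambda$, for $n+1-r\ge\lambda_1\ge\dots\ge\lambda_r\ge0$, form a
basis of $H^*(X)$. The Schubert varieties contained in $\Gr_r(V_j)$ are
those with $\lambda_r\ge j$, so their classes form a basis of $I_j$. We
put $h_\lambda(c)=h_{\lambda_r}(\sigma_\lambda\otimes c)$, and
Theorem~\ref{thm:main} takes the following form.

\begin{cor}
For $M=\Gr_r(V)\setminus\bigcup_{A\in\A}\Gr_r(A)$, the maps $h_\lambda$
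give an isomorphism
$\bigoplus_\lambda\tilde H_{2|\lambda|-q}(K_{\lambda_r})\cong H^q(M;\Z)$,
and
\[
h_\lambda(c)\,h_{\lambda'}(c')
=\sum_\nu N^\nu_{\lambda\lambda'}\,h_\nu(c\mt c'),
\]
where the $N^\nu_{\lambda\lambda'}$ are the Littlewood--Richardson
coefficients. Only $\nu$ with $\nu_r\ge\lambda_r+\lambda'_r$ occur.\qed
\end{cor}

\section{Triple products and an example}
\label{sec:example}

Let $\zeta=e^{2\pi i/3}$, and let $\ell$ run through the twelve linear
forms
\[
z_1,\quad z_2,\quad z_3,\quad z_i-\zeta^kz_j\qquad(1\le i<j\le3,\ k\in\Z/3)
\]
on $\C^3$. Let $\bar\ell$ be the form with conjugate coefficients. In
$V=\C^3\oplus\C^3$ consider the arrangements
\[
\A_+=\{\ker\ell\oplus\ker\ell\},\qquad
\A_-=\{\ker\ell\oplus\ker\bar\ell\},
\]
with complements $M_+$ and $M_-$ in $\C P^5$. The real linear map
$(z,z')\mapsto(z,\bar z')$ carries $\A_+$ to $\A_-$, so they have the same
combinatorial data and Theorem~\ref{thm:compare} applies. The subspaces
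have real codimension four, so $M_+$ and $M_-$ are simply connected.

\begin{thm}\label{thm:example}
The integral cochain algebras of $M_+$ and $M_-$ are not connected by
quasi-isomorphisms of differential graded rings. In particular $M_+$ and
$M_-$ are not homotopy equivalent.
\end{thm}

The idea of looking for Massey products in the complement of the planes
$\ker\ell$ is due to Matei \cite{Ma}. Our argument does not use his
computation. A quaternionic splitting like the one below was used for
configuration spaces of lens spaces by Longoni and Salvatore \cite{LS}.
The relation between iterated integrals and tame symbols behind
Proposition~\ref{prop:U} is classical, see \cite{De}.

\subsection{The invariant}
Coefficients are in $\Lambda=\Z[\frac12]$ unless stated otherwise. Let
\[
U=\{z\in\C^3:z_1=1,\ \ell(z)\ne0\text{ for all }\ell\},
\]
and put $N=H^1(U)$ and $R=\ker(N\otimes N\to H^2(U))$. These are free
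modules.

Let $C$ be a differential graded $\Lambda$-algebra and $q$ an odd number.
We call a linear map $\nu\colon N\to H^q(C)$ \emph{admissible} if
$\sum\nu(a_i)\nu(b_i)=0$ whenever $\sum a_i\otimes b_i\in R$. We can then
choose linear maps $f_1\colon N\to C^q$ and $f_2\colon R\to C^{2q-1}$
such that $f_1(a)$ is a cocycle representing $\nu(a)$ and
$df_2(\sum a_i\otimes b_i)=\sum f_1(a_i)f_1(b_i)$. For $a,b\in N$ with
$ab=0$ we put
\[
m(a,b)=\bigl[f_2(b\otimes a)f_1(b)+f_1(b)f_2(a\otimes b)\bigr]\in H^{3q-1}(C).
\]
This is a simultaneous choice of elements in the Massey products
$\langle\nu b,\nu a,\nu b\rangle$. Let $\mm(\nu)$ be the set of all
functions $m$ obtained in this way.

If $f_1$ is replaced by $f_1'=f_1+ds$ and $f_2$ by
$f_2+s\cdot f_1'-f_1\cdot s$, then $m$ does not change, as for ordinary
Massey products. So it suffices to vary $f_2$, and $\mm(\nu)$ is a coset
of the group of functions
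\begin{equation}\label{eq:indet}
(a,b)\mapsto g(b\otimes a)\,\nu(b)+\nu(b)\,g(a\otimes b),
\qquad g\colon R\to H^{2q-1}(C)\text{ linear}.
\end{equation}
A homomorphism of differential graded algebras $\phi$ maps $\mm(\nu)$
into $\mm(\phi_*\nu)$, bijectively if it is a quasi-isomorphism.

\subsection{The line arrangement}

\begin{prop}\label{prop:U}
For the identity map $N\to H^1(U)$ we have $0\notin\mm(\mathrm{id})$.
\end{prop}

\begin{proof}
In the coordinates $x=z_1/z_2$ and $y=z_2/z_3$, the space $U$ is the
complement in $(\C^*)^2$ of the nine curves $\zeta^kx=1$, $\zeta^ky=1$,
$\zeta^kxy=1$. Let $\alpha,\beta,\alpha_k,\beta_k,\gamma_k$ be the
classes of the forms $\frac1{2\pi i}d\log f$ for
\[
f=x,\quad y,\quad1-\zeta^kx,\quad1-\zeta^ky,\quad1-\zeta^kxy .
\]
By Brieskorn's theorem \cite{Br}, the algebra generated by these forms
maps isomorphically to $H^*(U;\C)$. Write $\omega_h$ for the form
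representing $h\in H^1(U;\C)$, and $\res h$ for the sum of the values of
$h$ on meridians of the nine curves.

We first claim that
\begin{equation}\label{eq:res}
h\cdot(\alpha_k-\gamma_{k+l})=0\ \text{ or }\
h\cdot(\beta_l-\gamma_{k+l})=0\quad\Longrightarrow\quad\res h=0.
\end{equation}
By symmetry it suffices to treat the first case with $k=l=0$. Then
$\omega_h\wedge df=0$ for $f=(1-x)/(1-xy)$. The function $f$ is
non-constant on each of the six curves which miss $(1,1)$, so $\omega_h$
has no residue along them. Moreover $\omega_h$ vanishes on a general
level curve of $f$. Such a curve passes through $(1,1)$ transversally to
the other three curves. Hence their residues add up to zero, which
proves \eqref{eq:res}.

The space $U$ is aspherical, being a bundle of punctured planes over a
punctured plane by means of $z_2$. So we may use cochains of the group
$\Gamma=\pi_1(U,(x_0,y_0))$, with $f_1(a)=\int\omega_a$. For
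$r=\sum a_i\otimes b_i\in R$ we have $\sum\omega_{a_i}\wedge\omega_{b_i}=0$.
Therefore Chen's iterated integral $J_r=\sum\int\omega_{a_i}\omega_{b_i}$
is a function on $\Gamma$, and so is $\int\omega_b\omega_a\omega_b$ if
$ab=0$ \cite{Ch}. The formula for iterated integrals over a product of
loops says
\[
dJ_r=-\sum f_1(a_i)f_1(b_i),\qquad
d\int\omega_b\omega_a\omega_b=-J_{b\otimes a}f_1(b)-f_1(b)J_{a\otimes b}.
\]

Suppose that $m=0$ for some choice of $f_2$ with values in $\Lambda$.
Then $g(r)=f_2(r)+J_r$ defines a linear map
$g\colon R\to\operatorname{Hom}(\Gamma,\C)=H^1(U;\C)$. Writing
$a\wedge b=a\otimes b-b\otimes a$, the second formula gives
\begin{equation}\label{eq:g}
b\cdot g(a\wedge b)=0\qquad\text{whenever }ab=0.
\end{equation}
We apply this to Abel's five term relation
\begin{multline*}
(\alpha+\beta_l-\gamma_{k+l})\wedge(\alpha_k-\gamma_{k+l})
+(\beta+\alpha_k-\gamma_{k+l})\wedge(\beta_l-\gamma_{k+l})\\
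=\alpha\wedge\alpha_k+\beta\wedge\beta_l-(\alpha+\beta)\wedge\gamma_{k+l},
\end{multline*}
which is checked by expanding. In each of the five terms the two classes
come from functions $f$ and $1-f$, so their product is zero. For the
first term take $f=\zeta^kx(1-\zeta^ly)/(1-\zeta^{k+l}xy)$, and for the
second the symmetric expression. By \eqref{eq:g} and \eqref{eq:res},
$\res\circ g$ vanishes on the left hand side. Summing over $l\in\Z/3$, we
find that $\res g(\alpha\wedge\alpha_k)$ does not depend on $k$.

On the other hand, $g(r)\equiv J_r$ modulo $\Lambda$. Let $\tau$ be a
meridian of one of the nine curves: it follows a path, runs around a
small transversal holomorphic disc, and returns along the path. Since
$\alpha(\tau)=0$,
\[
J_{\alpha\wedge\alpha_k}(\tau)=2\int_\tau\omega_\alpha\omega_{\alpha_k}
=\frac2{2\pi i}\int_\tau\log(x/x_0)\,\omega_{\alpha_k}.
\]
By the residue theorem this is a value of
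$\frac2{2\pi i}\log(\zeta^{-k}/x_0)$ for the curve $\zeta^kx=1$, and zero
for the other eight. Hence
\[
\res g(\alpha\wedge\alpha_1)-\res g(\alpha\wedge\alpha_0)
\equiv-\tfrac23\not\equiv0\pmod\Lambda,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}
Write $w_i=(z_i,z_i')\in\C^2$, and let $F$ be the set of points of
$V\setminus\bigcup\A_+$ with $w_1=(1,0)$. By means of $w_2$, it is a
bundle over $\C^2$ minus four points, with fibre $\C^2$ minus seven
points. Each form $\ell\ne z_1$ gives a map
\[
F\to\C^2\setminus0,\qquad(z,z')\mapsto(\ell(z),\ell(z')),
\]
and thus a class $\sigma_\ell\in H^3(F)$. By the Leray--Hirsch theorem,
$H^*(F)$ has the basis
\begin{equation}\label{eq:basis}
1,\qquad\sigma_\ell,\qquad\sigma_\ell\sigma_{\ell'}\quad
(\ell'\text{ involves }z_3\text{ and }\ell\text{ does not}).
\end{equation}
In the same way $H^*(U)$ has the basis $1$, $e_\ell$, $e_\ell e_{\ell'}$,
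where $e_\ell$ is the class of $\ell\colon U\to\C^*$.

\begin{lem}\label{lem:minus}
For every admissible $\nu\colon N\to H^3(M_-)$ we have $0\in\mm(\nu)$.
\end{lem}

\begin{proof}
Identify $V$ with $\mathbb H^3$ by $q_i=z_i+\mathbf jz_i'$, so that
complex scalars act from the right. Then
$\ell(q)=\ell(z)+\mathbf j\bar\ell(z')$, so the members of $\A_-$ are
right $\mathbb H$-subspaces. The slice $q_1=1$ of their complement is
homeomorphic to $F$, by conjugation of $z'$. The map
$q\mapsto(qq_1^{-1},q_1)$ now shows that
$M_-\cong F\times\mathbb H^*/\C^*=F\times S^2$. Hence $\nu$ is pulled
back from an admissible map to $H^3(F)$, and $H^8(F)=0$.
\end{proof}

\begin{lem}\label{lem:plus}
There is an admissible $\nu\colon N\to H^3(M_+)$ with $0\notin\mm(\nu)$.
\end{lem}

\begin{proof}
The group $GL_2(\C)$ acts on all $w_i$ simultaneously and preserves the
members of $\A_+$. Its subgroup $\R_{>0}\times SU(2)$ acts simply
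transitively on the possible values of $w_1$. Since
\[
\begin{pmatrix}\lambda&0\\0&\lambda\end{pmatrix}
=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\0&\lambda^2\end{pmatrix},
\]
we obtain $M_+=(S^3\times F)/S^1$. Here $S^1$ acts on $S^3=SU(2)$ by the
Hopf action and on $F$ by $\lambda(z,z')=(z,\lambda^2z')$. Thus $M_+$ is
the part over $\C P^1$ of the Borel construction
$\hat F=(S^\infty\times F)/S^1\to\C P^\infty$. The fixed set of $F$ is
$U$, so $\hat F$ also contains $U\times\C P^\infty$.

The maps $F\to\C^2\setminus0$ are equivariant for the weights $0$ and $2$
on $\C^2$. The unit sphere of this representation is the one point
compactification of $\R\oplus\C$, with weight $2$ on $\C$. Pulling back
its Thom class, we extend $\sigma_\ell$ to a class in $H^3(\hat F)$. This
class restricts to $\pm2te_\ell$ on $U\times\C P^\infty$, where $t$
generates $H^2(\C P^\infty)$. By the Leray--Hirsch theorem, $H^*(\hat F)$
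is free over $\Lambda[t]$ with basis \eqref{eq:basis}, and
$H^*(M_+)=H^*(\hat F)/(t^2)$. It follows that the restriction
\[
\rho\colon H^*(\hat F)\to H^*(U)[t]
\]
is injective and maps $H^3(\hat F)$ onto $tN$. Define
$\hat\nu\colon N\to H^3(\hat F)$ by $\rho\hat\nu(a)=ta$. It is admissible
because $\rho$ is injective. Let $\nu$ be its restriction to $M_+$.

The cochain algebra of $U\times\C P^\infty$ is quasi-isomorphic to
$C^*(U)\otimes\Lambda[t]$. A choice $(f_1,f_2)$ for $U$ gives the choice
$(tf_1,t^2f_2)$ there, and $H^5(U\times\C P^\infty)=t^2N$. By
\eqref{eq:indet} we get
\[
\mm(\rho\hat\nu)=t^3\,\mm(\mathrm{id}).
\]

Suppose that $0\in\mm(\nu)$. As $H^5(\hat F)\to H^5(M_+)$ is surjective,
we can alter an element of $\mm(\hat\nu)$ by a function \eqref{eq:indet}
to obtain $m\in\mm(\hat\nu)$ which restricts to zero on $M_+$. The values
of $m$ then lie in $t^2H^4(\hat F)=\Lambda t^4$. But $\rho m$ belongs to
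$t^3\mm(\mathrm{id})$, so its values lie in $t^3H^2(U)$. Hence $\rho m=0$
and $0\in\mm(\mathrm{id})$, contrary to Proposition~\ref{prop:U}.
\end{proof}

A chain of quasi-isomorphisms between the integral cochain algebras of
$M_+$ and $M_-$ would give one over $\Lambda$. This is excluded by
Lemmas~\ref{lem:minus} and~\ref{lem:plus}, and Theorem~\ref{thm:example}
follows.\qed

\end{document}
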